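\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\prin}{\mathrm{prin}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title{Exact diagonalization of elliptic systems:\\ index and resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be an elliptic self-adjoint pseudodifferential system on a closed manifold, whose principal symbol has eigenvalues of constant multiplicity and is globally diagonalizable. It is known that $A$ can be diagonalized up to smoothing errors. We prove that the errors can be removed if and only if a Fredholm index vanishes and the modes of $A$ stay uncoupled uniformly in time. In every transversal one-parameter family, the second condition holds outside a set of parameters of Hausdorff dimension zero. It nevertheless fails for a Baire-generic differential system with two modes of the same sign, which confirms an expectation of Capoferri and Vassiliev. We also identify as an index the shift between the eigenvalues of $A$ and those of its approximate diagonalization. For linear elasticity on an oriented surface, this shift is the Euler characteristic.

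\medskip
\noindent{\bf 2020 MSC classes:} primary 58J40; secondary 35P20, 47A15, 47A55, 58J20.
\end{abstract}

\tableofcontents

\section{Introduction}

A system is much easier to analyse once it has been split into independent scalar equations. When its characteristics do not cross, the symbolic calculus performs this splitting to infinite order, but leaves a smoothing operator behind. Such a remainder does not affect singularities, yet it can have a large effect on eigenfunctions and on long-time dynamics. This paper determines when it can be removed.

Decoupling modulo smoothing goes back to work of Taylor \cite{Ta} in 1975. Semiclassical versions were developed in \cite{NS,PST,BG}, and the method remains in active use, see for instance \cite{Yi}. On the circle, Rozenblum \cite{Ro} used approximate similarity of operators to compare their spectra.

In 2004 Cordes \cite{Co} studied exact decoupling for the Dirac operator and found an obstruction in the form of a deficiency index. The two parts to be separated in his problem have energies of opposite signs. Our main concern is with modes of the same sign, whose spectra interlace.

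On closed manifolds, Capoferri and Vassiliev \cite{CV1,CV2} constructed projections onto the modes which commute with the operator modulo smoothing. In the discussion following \cite[Theorem~2.2]{CV1} they state, without proof, their belief that exact commutation is impossible in general. Capoferri \cite{C} used these projections to build an almost-unitary diagonalizing operator, and showed that it nearly preserves the eigenvalues, up to an undetermined shift in their numbering. His construction needs global eigenvectors of the principal symbol; the obstruction to their existence was found in \cite{CRSV}. To our knowledge these are the strongest results available in this setting.

We give necessary and sufficient conditions for the diagonalization of \cite{C} to be made exact, show how often they hold, and compute the shift. Several ideas come from elsewhere. Arnold \cite{Ar} pointed out that quasimodes with nearly equal frequencies need not be close to eigenfunctions. Exclusion of parameters by means of eigenvalue speeds was used by Hassell \cite{Ha}, see also \cite{CdV,GH}. The fact that multiple eigenvalues have codimension at least two is the von Neumann--Wigner rule, which we use in a form close to that of Teytel \cite{Te}.

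\section{Statement of the problem}

Let $M$ be a closed connected manifold of dimension $d\ge2$, and put $T'M:=T^*M\setminus\{0\}$. All operators act on half-densities with values in Hermitian vector bundles over $M$, which we omit from the notation. We write $H^\rho$ for Sobolev spaces and $\Psi^\rho$ for classical pseudodifferential operators of order $\rho$. The $L^2$ inner product is antilinear in its first argument, and $\theta$ is the indicator function of $(0,+\infty)$. We write
\[
X\equiv Y\qquad\text{if}\qquad X-Y\in\Psi^{-\infty}.
\]

Let $A\in\Psi^s$, $s>0$, be elliptic and self-adjoint, acting in a bundle $E$ of rank $m$. Our standing assumption is that the eigenvalues of the principal symbol $A_\prin$ have \emph{constant multiplicities} on $T'M$. The distinct eigenvalues, or \emph{modes}, are denoted by $h^{(j)}$, where
\[
j\in J:=\{-m^-,\dots,-1,1,\dots,m^+\}.
\]
They increase with $j$ and have the sign of $j$. The eigenprojections are denoted by $P^{(j)}$.

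\begin{definition}
A \emph{frame} $v=(v^{(j)})_{j\in J}$ consists of Hermitian bundles $F_j$ over $M$ and unitary maps $v^{(j)}(x,\xi):(F_j)_x\to\Ran P^{(j)}(x,\xi)$, smooth on $T'M$ and homogeneous of degree zero. It is an elliptic symbol from $\bigoplus_jF_j$ to $E$, and $\ind v$ denotes the Fredholm index of any operator with this principal symbol.
\end{definition}

The setting of \cite{C} is the special case in which $E$ is trivial, the modes are simple and the $F_j$ are trivial line bundles. The following is known.

\begin{theorem}\label{known}
\begin{enumerate}[(a)]
\item There are orthogonal projections $P_j\in\Psi^0$ with principal symbols $P^{(j)}$ such that
\begin{equation}\label{proj}
P_iP_j=\delta_{ij}P_j,\qquad \sum_jP_j=\Id,\qquad [A,P_j]\equiv0.
\end{equation}
If $P_j'\in\Psi^0$ have the same principal symbols and satisfy \eqref{proj} modulo $\Psi^{-\infty}$, then $P_j'\equiv P_j$.
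\item For every frame $v$ there are $B=(B_j)_{j\in J}\in\Psi^0$ and self-adjoint $a_j\in\Psi^s$, acting in $F_j$, such that
\begin{equation}\label{almost}
B_\prin=v,\qquad B^*B\equiv\Id,\qquad BB^*\equiv\Id,\qquad B^*AB\equiv\tilde A:=\bigoplus_ja_j .
\end{equation}
\end{enumerate}
\end{theorem}

For simple modes and trivial bundles, part (a) is \cite[Theorem~2.2]{CV1} with the remark preceding it, and part (b) is \cite[Theorems~3.1 and~3.3]{C}. Appendix~\ref{app} contains a short proof in our generality. The uniqueness in (a) shows that \eqref{almost} implies
\begin{equation}\label{BB}
B_jB_j^*\equiv P_j .
\end{equation}

Let $\lambda_k$ and $\zeta_k$, $k\ge1$, be the positive eigenvalues of $A$ and $\tilde A$, in increasing order and repeated according to multiplicity. By \cite[Theorem~3.5]{C}, in the setting of that paper, for each $\alpha>0$ there is an integer $z_\alpha$ with
\begin{equation}\label{oldshift}
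\lambda_k=\zeta_{k+z_\alpha}+O(k^{-\alpha}).
\end{equation}

\medskip
\noindent{\bf Question 1\ } When can the relations $\equiv$ in \eqref{proj} and \eqref{almost} be replaced by equalities?

\medskip
\noindent{\bf Question 2\ } What is the shift in \eqref{oldshift}, and when can $\tilde A$ be made isospectral to $A$?

\medskip
\noindent{\bf Question 3\ } Is exact diagonalization the rule or the exception?

\section{Main results}

We answer these questions in five theorems. Put
\[
D:=\sum_jP_jAP_j .
\]
Then $D\equiv A$, and $D$ commutes with every $P_j$. Let $\sigma_j$ be the spectrum of the restriction of $D$ to $\Ran P_j$.

\begin{definition}
We call $A$ \emph{decouplable} if the projections in Theorem~\ref{known}(a) can be chosen to commute with $A$ exactly. We call $A$ \emph{non-resonant} if there is an $N$ such that
\begin{equation}\label{nonres}
|\ell-\ell'|\ge|\ell|^{-N}
\end{equation}
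whenever $\ell\in\sigma_i$, $\ell'\in\sigma_j$, $i\ne j$, and $|\ell|$ is large enough. Otherwise $A$ is \emph{resonant}.
\end{definition}

Neither notion requires a frame. Non-resonance does not depend on the choice of the $P_j$, and when a frame exists one may replace $\sigma_j$ by the spectrum of $a_j$ (Lemma~\ref{invariance}).

\begin{theorem}\label{thm1}
\begin{enumerate}[(a)]
\item The following are equivalent.
\begin{enumerate}[(i)]
\item $A$ is decouplable.
\item For all $i\ne j$ and all $N$,
\[
\sup_{t\in\mathbb R}\|P_ie^{-itA}P_j\|_{H^{-N}\to H^N}<\infty .
\]
\item There are an orthonormal basis of eigenfunctions, $Au_k=\mu_ku_k$, and labels $j(k)\in J$ such that $\|u_k-P_{j(k)}u_k\|=O(|\mu_k|^{-\infty})$.
\end{enumerate}
\item The operator $A+R$ is decouplable for every symmetric $R\in\Psi^{-\infty}$ if and only if $A$ is non-resonant.
\end{enumerate}
\end{theorem}

For first order operators, \cite[Theorem~2.4]{CV2} gives the bound in (ii) on bounded time intervals. Exact decoupling is thus equivalent to the uniformity of that bound.

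\begin{theorem}\label{thm2}
Let $v$ be a frame and let $B$ satisfy \eqref{almost}.
\begin{enumerate}[(a)]
\item There is a unitary $U\equiv B$ if and only if $\ind v=0$.
\item There is a unitary $U\in\Psi^0$ with $U_\prin=v$ such that $U^*AU$ is exactly a direct sum of operators acting in the $F_j$ if and only if $\ind v=0$ and $A$ is decouplable. In that case one can take $U\equiv B$.
\end{enumerate}
\end{theorem}

Since $U\equiv B$, the algorithm of \cite{C} computes the full symbol of an exact diagonalization whenever one exists. In the setting of \cite{C} the integer $\ind v$ does not depend on the choice of eigenvectors (Proposition~\ref{gauge}), so it is an invariant of $A$.

The next theorem needs no decoupling or non-resonance hypothesis.

\begin{theorem}\label{thm3}
Let $B$ and $\tilde A$ satisfy \eqref{almost}. The operators
\[
\theta(\pm A)B:\ \Ran\theta(\pm\tilde A)\longrightarrow\Ran\theta(\pm A)
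\]
are Fredholm. Their indices $z_\pm$ have the following properties.
\begin{enumerate}[(a)]
\item If $m^+\ge1$, then
\begin{equation}\label{newshift}
\lambda_k=\zeta_{k+z_+}+O(k^{-\infty}).
\end{equation}
No other shift gives a remainder $O(k^{-\alpha})$ with $\alpha>1$.
\item We have $z_++z_-=\ind v+\dim\ker A-\dim\ker\tilde A$. If $m^-=0$ and all eigenvalues are numbered from the bottom of the spectrum, the shift in \eqref{newshift} becomes $\ind v$.
\item There are symmetric $r_j\in\Psi^{-\infty}$ such that $A$ is unitarily equivalent to $\bigoplus_j(a_j+r_j)$ if and only if $\ind v=0$.
\end{enumerate}
\end{theorem}

That $z_\alpha$ is independent of $\alpha>1$ can already be deduced from \eqref{oldshift}, by the summation argument in subsection~\ref{spectral}. The new information in (a) is its value. The unitary operator in (c) need not be pseudodifferential.

We turn to Question 3. Let $Q\in\Psi^r$ be symmetric, with $s-r$ a nonnegative integer. Let $\mathcal T$ be an open interval such that the operators
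\[
A_t:=A+tQ,\qquad t\in\mathcal T,
\]
are elliptic, with modes $h^{(j)}_t$ of constant multiplicity on $\mathcal T\times T'M$. Let $S_j(t)$ be the smallest closed interval containing all the numbers
\[
|h_t^{(j)}(x,\xi)|^{-r/s}\;w^*Q_\prin(x,\xi)\,w ,
\]
where $(x,\xi)\in T'M$ and $w$ is a unit eigenvector for $h_t^{(j)}(x,\xi)$. We call the family \emph{transversal} if $S_i(t)\cap S_j(t)=\emptyset$ for all $t\in\mathcal T$ and all distinct $i,j$ of the same sign.

\begin{theorem}\label{thm4}
In a transversal family, the set of $t$ for which $A_t$ is resonant has Hausdorff dimension zero. For every other $t$ the operator $A_t$ is decouplable, and it is exactly diagonalizable if it has a frame of index zero.
\end{theorem}

Every $A$ lies in a transversal family. Indeed, for any $r<s$ as above, however negative, take $Q_\prin=\sum_jj\,|h^{(j)}|^{r/s}P^{(j)}$, so that $S_j(t)=\{j\}$. If $A$ is a differential operator with exactly two modes, both positive, one can stay among differential operators by taking
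\begin{equation}\label{traceless}
Q_\prin=A_\prin-m^{-1}(\tr A_\prin)I .
\end{equation}
For small $t$ we then have $S_1(t)\subset(-\infty,0)$ and $S_2(t)\subset(0,+\infty)$.

In the sense of Baire category the picture is reversed. Fix $s\in\mathbb N$ and let $E$ be trivial. Let $\mathcal S$ be the Fr\'echet space of symmetric differential operators of order at most $s$, with the $C^\infty$ topology on the coefficients. Let $\mathcal D\subset\mathcal S$ be the open set of elliptic operators of order $s$ with simple modes and $m^+\ge2$.

\begin{theorem}\label{thm5}
\begin{enumerate}[(a)]
\item For $A$ in a residual subset of $\mathcal D$, no operator in $\Psi^0$ with principal symbol $P^{(1)}$ commutes with $A$. In particular, $A$ is not decouplable.
\item Let $m=2$. For $A$ in a residual subset of $\mathcal D$, there is a sequence of simple eigenvalues tending to $+\infty$ whose normalised eigenfunctions $u$ satisfy $\|P_1u\|^2\to\frac12$.
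\end{enumerate}
\end{theorem}

Part (a) confirms the expectation stated in \cite{CV1}, already within the class of differential operators. The case $m^-\ge2$ follows on replacing $A$ by $-A$. If $m^+\le1$ and $m^-\le1$, then $A$ is always non-resonant. For positive $2\times2$ differential systems, decouplability holds almost everywhere along the lines \eqref{traceless} but only on a meagre set of operators, much like the Diophantine property of real numbers.

\begin{remark}
If the modes are simple and $d\ge4$, a frame consisting of line bundles always exists. The fibres of the cosphere bundle $S^*M$ are then $2$-connected, so every line bundle on $S^*M$ is pulled back from $M$.
\end{remark}

\begin{remark}
For a differential operator with three or more modes we do not know whether a transversal family of \emph{differential} operators always exists. We therefore make no claim that decouplability is typical in measure within that class.
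\end{remark}

Here is the plan of the paper. Theorem~\ref{thm1} is proved in Section~\ref{sec-proj}, Theorems~\ref{thm2} and~\ref{thm3} in Section~\ref{sec-diag}, and Theorems~\ref{thm4} and~\ref{thm5} in Section~\ref{sec-typ}. Section~\ref{sec-lame} treats linear elasticity. The standard facts (F1)--(F4) used along the way are listed in Appendix~\ref{app}.

\section{Construction of exact projections}\label{sec-proj}

\subsection{The non-resonance condition}

For $j>0$ the set $\sigma_j$ is bounded below, because $P_jAP_j+(\Id-P_j)|A|(\Id-P_j)$ has positive definite principal symbol. Similarly, $\sigma_j$ is bounded above for $j<0$. Hence \eqref{nonres} only restricts modes of the same sign. Moreover, $A$ is resonant if and only if there are $i\ne j$ and sequences
\begin{equation}\label{res}
\ell_n\in\sigma_i,\qquad \ell_n'\in\sigma_j,\qquad|\ell_n|\to\infty,\qquad|\ell_n-\ell_n'|<|\ell_n|^{-n}.
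\end{equation}

\begin{lemma}\label{invariance}
Non-resonance is unaffected by smoothing changes of $A$ and of the $P_j$, and by replacing each $\sigma_j$ with the spectrum of $a_j$.
\end{lemma}

\begin{proof}
Mark the changed objects with a prime. Let $e\in\Ran P_j$ be a unit eigenfunction of $D$ with eigenvalue $\ell$. By (F4),
\[
\|P_j'e\|=1+O(|\ell|^{-\infty}),\qquad (D'-\ell)P_j'e=(D'P_j'-P_j'D)e=O(|\ell|^{-\infty}).
\]
Thus $\dist(\ell,\sigma_j')=O(|\ell|^{-\infty})$, and the same holds with the roles exchanged. Errors of this size preserve \eqref{nonres}, with $N+1$ in place of $N$. For $a_j$ argue in the same way, using \eqref{BB} and the maps $B_j^*$ and $P_jB_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

\begin{proof}[Proof of part (a)]
(i)$\Rightarrow$(ii). Let $\Pi_j$ be projections that commute with $A$ exactly. By uniqueness, $R_j:=P_j-\Pi_j$ is smoothing. For $i\ne j$,
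\[
P_ie^{-itA}P_j=R_ie^{-itA}P_j+\Pi_ie^{-itA}R_j .
\]
By (F2), $e^{-itA}$ is bounded on each Sobolev space uniformly in $t$. This gives (ii).

(ii)$\Rightarrow$(iii). Put $T:=\sum_jjP_j$. Choose an orthonormal eigenbasis $u_k$ of $A$ that diagonalizes the compression of $T$ to each eigenspace. The commutator
\[
[T,e^{-itA}]=\sum_{i\ne j}(i-j)P_ie^{-itA}P_j
\]
is smoothing uniformly in $t$. Therefore
\[
|e^{-it\mu_k}-e^{-it\mu_l}|\,|\langle u_l,Tu_k\rangle|\le C_N(1+|\mu_k|+|\mu_l|)^{-N}
\]
for all $t$ and $N$. When $\mu_k\ne\mu_l$, take $t=\pi/(\mu_k-\mu_l)$. It follows that all off-diagonal matrix elements of $T$ decay rapidly. With $\tau_k:=\langle u_k,Tu_k\rangle$ and Weyl's law we get
\[
\sum_j(j-\tau_k)^2\|P_ju_k\|^2=\|(T-\tau_k)u_k\|^2=O(|\mu_k|^{-\infty}).
\]
Let $j(k)$ be an element of $J$ nearest to $\tau_k$. All other $j$ satisfy $|j-\tau_k|\ge\frac12$, so (iii) follows.

(iii)$\Rightarrow$(i). Let $\Pi_j$ be the orthogonal projection onto the closed span of the $u_k$ with $j(k)=j$. These projections are mutually orthogonal, sum to $\Id$ and commute with $A$. The operator $\Pi_j-P_j$ is self-adjoint and $\|(\Pi_j-P_j)u_k\|=O(|\mu_k|^{-\infty})$, so it is smoothing by (F4).
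\end{proof}

\begin{proof}[Proof of part (b)]
Suppose that $A$ is non-resonant, and let $u$ be any unit eigenfunction with eigenvalue $\mu$. Then
\[
\sum_j\dist(\mu,\sigma_j)^2\|P_ju\|^2\le\|(D-\mu)u\|^2=\|(D-A)u\|^2=O(|\mu|^{-\infty}).
\]
For large $|\mu|$, condition \eqref{nonres} allows at most one $j$ with $\dist(\mu,\sigma_j)<|\mu|^{-N-1}$. Hence
\begin{equation}\label{polar}
\min_j\|u-P_ju\|=O(|\mu|^{-\infty})
\end{equation}
uniformly over all unit eigenfunctions, and $A$ is decouplable by part (a). By Lemma~\ref{invariance} the same applies to $A+R$.

Conversely, suppose that \eqref{res} holds. After passing to a subsequence we may assume that $|\ell_1|>1$ and $|\ell_{n+1}|>|\ell_n|+2$. Let $e_n\in\Ran P_i$ and $e_n'\in\Ran P_j$ be unit eigenfunctions of $D$ for $\ell_n$ and $\ell_n'$. Together they form an orthonormal system. Choose distinct real numbers $\nu_n^\pm$ outside the spectrum of $D$, with $|\nu_n^\pm-\ell_n|<|\ell_n|^{-n}$. Define $D'$ by
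\[
D'(e_n\pm e_n')=\nu_n^\pm(e_n\pm e_n'),
\]
and by $D'=D$ on the orthogonal complement of these vectors.

On the span of $e_n$ and $e_n'$ the norm of $D'-D$ is at most $2|\ell_n|^{-n}$. By (F4), $D'\equiv D\equiv A$. Each $\nu_n^\pm$ is a simple eigenvalue of $D'$, and its normalised eigenfunction $u$ satisfies $\|P_iu\|^2=\|P_ju\|^2=\frac12$. So (iii) fails for $D'$.
\end{proof}

\begin{remark}
At time $t=\pi/|\nu_n^+-\nu_n^-|$, the propagator $e^{-itD'}$ carries $e_n$ to a multiple of $e_n'$. A smoothing perturbation can thus convert one mode entirely into another, at arbitrarily high frequency.
\end{remark}

\section{The diagonalized operator}\label{sec-diag}

\subsection{The unitary operator $U$}

Put $\varphi(x):=x^{-1/2}$ for $x>0$ and $\varphi(0):=0$.

\begin{lemma}\label{correct}
Let $\Pi\in\Psi^0$ be an orthogonal projection. Let $C\in\Psi^0$ satisfy $C=\Pi C$, $C^*C\equiv\Id$ and $CC^*\equiv\Pi$. If $C$ has index zero as a map into $\Ran\Pi$, there is $U\equiv C$ with $U^*U=\Id$ and $UU^*=\Pi$.
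\end{lemma}

\begin{proof}
The spectrum of $C^*C$ accumulates only at $1$. On this spectrum $\varphi(x)-1=(x-1)g(x)$, with $g$ holomorphic in a neighbourhood of it. By (F1), the partial isometry $W:=C\varphi(C^*C)$ satisfies $W\equiv C$. The projections $\Id-W^*W$ and $\Pi-WW^*$ are smoothing, so their ranges are finite-dimensional spaces of smooth sections. The two dimensions agree because the index is zero. Add to $W$ an isometry of the first range onto the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
A unitary operator has index zero. Part (a) therefore follows from Lemma~\ref{correct} with $C=B$ and $\Pi=\Id$.

If $U$ is as in (b), then $\ind v=0$. Let $\varepsilon_j$ be the projection onto $F_j$. The projections $U\varepsilon_jU^*$ have principal symbols $P^{(j)}$ and commute with $A$, so $A$ is decouplable.

Conversely, suppose that $\ind v=0$ and let $\Pi_j$ be projections commuting with $A$ exactly. By \eqref{BB}, we have $B_jB_j^*\equiv\Pi_j$, and hence $\Pi_jB_j\equiv B_j$. Thus $\Pi_jB_j$ is a Fredholm map into $\Ran\Pi_j$. Its index $n_j$ satisfies
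\[
\sum_jn_j=\ind B=0 .
\]

Each $\Ran\Pi_j$ has an infinite orthonormal basis of eigenfunctions of $A$. Transfer one of these from $\Ran\Pi_j$ to $\Ran\Pi_i$. This changes the projections by smoothing operators, and they remain an orthogonal resolution of the identity commuting with $A$. It raises $n_j$ by one and lowers $n_i$ by one. After finitely many transfers, all the $n_j$ vanish.

Lemma~\ref{correct} now gives isometries $U_j\equiv B_j$ onto $\Ran\Pi_j$. The operator $U:=(U_j)_{j\in J}$ is unitary, and $U_i^*AU_j=U_i^*\Pi_iA\Pi_jU_j=0$ for $i\ne j$.
\end{proof}

\begin{proposition}\label{gauge}
All frames whose bundles $F_j$ are trivial line bundles have the same index.
\end{proposition}

\begin{proof}
Two such frames differ by a diagonal matrix with entries $g:S^*M\to U(1)$. It suffices to recall why such a scalar symbol has index zero. The homotopy class of $g$ is determined by the induced homomorphism $\pi_1(S^*M)\to\mathbb Z$. If this vanishes on loops in a fibre, it factors through $\pi_1(M)$. Then $g$ is homotopic to a function of $x$ alone, and its index is zero.

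Otherwise $d=2$ and the class of the fibre has infinite order in $H_1(S^*M)$. This class is annihilated by $\chi(M)$ if $M$ is orientable, and by $2$ if it is not. So $M$ is a torus. Multiplying $g$ by a power of $(\xi_1+i\xi_2)/|\xi|$, which is the symbol of a unitary Fourier multiplier, brings us back to the first case.
\end{proof}

\subsection{Spectral analysis}\label{spectral}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $u$ and $\tilde u$ be unit eigenfunctions of $A$ and $\tilde A$, with eigenvalues $\mu$ and $\tilde\mu$. Then
\[
(\mu-\tilde\mu)\langle u,B\tilde u\rangle=\langle u,(AB-B\tilde A)\tilde u\rangle ,
\]
and $AB-B\tilde A$ is smoothing. If $\theta(\mu)\ne\theta(\tilde\mu)$, then $|\mu-\tilde\mu|$ is bounded below by a fixed positive constant. By (F4), $\theta(A)B\equiv B\theta(\tilde A)$. Hence $B_+:=\theta(A)B\theta(\tilde A)$ satisfies
\begin{equation}\label{Bplus}
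\begin{aligned}
B_+^*B_+&\equiv\theta(\tilde A),&\qquad B_+^*AB_+&\equiv\tilde A\,\theta(\tilde A),\\
B_+B_+^*&\equiv\theta(A),& B_+\tilde AB_+^*&\equiv A\,\theta(A).
\end{aligned}
\end{equation}
In particular, $B_+$ is Fredholm between the positive spectral subspaces. The negative ones are treated in the same way.

(a) Let $u_k$ and $\tilde u_k$ be orthonormal eigenfunctions for $\lambda_k$ and $\zeta_k$. Let $L_n$ be the closed span of the $\tilde u_k$ with $k\ge n$. By \eqref{Bplus} and (F4) there is a sequence $\epsilon_n=O(n^{-\infty})$ such that
\[
\bigl|\|B_+f\|^2-\|f\|^2\bigr|\le\epsilon_n\|f\|^2,\qquad
\langle B_+f,AB_+f\rangle\ge(\zeta_n-\epsilon_n)\|f\|^2
\]
for $f\in L_n$, with $f$ smooth in the second inequality.

For large $n$, the restriction of $B_+$ to $L_n$ is therefore injective. Its index is $z_+-(n-1)$, so $B_+L_n$ has codimension $n-1-z_+$ in $\Ran\theta(A)$. Hence the span of $u_1,\dots,u_{n-z_+}$ contains a nonzero vector $u=B_+f$ with $f\in L_n$. The section $f=B_+^*u+(\theta(\tilde A)-B_+^*B_+)f$ is smooth, and
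\[
\lambda_{n-z_+}\ge\frac{\langle u,Au\rangle}{\|u\|^2}\ge\frac{\zeta_n-\epsilon_n}{1+\epsilon_n}=\zeta_n-O(n^{-\infty}).
\]
The same argument for $B_+^*$, which has index $-z_+$, gives $\zeta_{n+z_+}\ge\lambda_n-O(n^{-\infty})$. This proves \eqref{newshift}.

If a different shift gave a remainder $O(k^{-\alpha})$ with $\alpha>1$, we would have $\zeta_{k+1}-\zeta_k=O(k^{-\alpha})$. Summing over $k$ would show that $\zeta_k$ is bounded, which is false.

(b) Modulo compact operators, $B$ respects the decompositions into positive, negative and null spectral subspaces. Hence
\[
\ind B=z_++z_-+\dim\ker\tilde A-\dim\ker A .
\]
If $m^-=0$, let $\nu$ and $\tilde\nu$ be the numbers of nonpositive eigenvalues of $A$ and $\tilde A$. Then $z_-$ is the difference of two finite dimensions, and the formula reads $z_++\tilde\nu-\nu=\ind v$. The left-hand side is the shift when eigenvalues are numbered from the bottom.

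(c) Suppose that $\ind v=0$. Choose an orthonormal eigenbasis of $\tilde A$ in which each element is a section of a single $F_j$. For large $k$, pair $\zeta_{k+z_+}$ with $\lambda_k$, and pair the negative eigenvalues in the same way. If there are only finitely many eigenvalues of one sign, leave them unpaired. By (b), the two operators have the same finite number of unpaired eigenvalues, and we pair these arbitrarily.

Let $R$ multiply each basis element by the eigenvalue of its partner minus its own eigenvalue. Then $R=\bigoplus_jr_j$, and $R$ is smoothing by (a) and (F4). The operators $\tilde A+R$ and $A$ have the same eigenvalues with the same multiplicities, so they are unitarily equivalent.

Conversely, suppose that $A$ is unitarily equivalent to $\tilde A':=\bigoplus_j(a_j+r_j)$. The pair $B,\tilde A'$ satisfies \eqref{almost}. For this pair $z_\pm=0$, by the uniqueness in (a) applied to $\pm A$, or by equality of dimensions if $m^\pm=0$. The kernels have equal dimension, so (b) gives $\ind v=0$.
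\end{proof}

\section{Typical operators}\label{sec-typ}

\subsection{Almost every operator in a transversal family}

\begin{proof}[Proof of Theorem~\ref{thm4}]
The second assertion follows from the first by Theorems~\ref{thm1} and~\ref{thm2}. For the first, it suffices to consider a small compact interval $\mathcal T_0$ around a given $t_0$ and one pair of modes of the same sign. We may take this sign to be positive. By transversality we can label the pair $i,j$, and choose $a\in\mathbb R$ and $\delta>0$, so that
\begin{equation}\label{sep}
\max S_i(t)\le a-2\delta,\qquad \min S_j(t)\ge a+2\delta\qquad(t\in\mathcal T_0).
\end{equation}

\emph{Step 1: the derivative of an eigenvalue.} As shown in Appendix~\ref{app}, the projections $P_p(t)$, $p\in J$, can be chosen smoothly on $\mathcal T_0$, with $D_t-A_t$ a smooth family in $\Psi^{-\infty}$. Put
\[
X_t:=\sum_pP_p(t)P_p(t_0),\qquad Y_t:=X_t(X_t^*X_t)^{-1/2}.
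\]
For $\mathcal T_0$ small, $Y_t$ is a smooth family of unitary operators in $\Psi^0$ with $Y_t^*P_p(t)Y_t=P_p(t_0)$. Thus $Y_t^*D_tY_t$ restricts to a smooth family of semibounded operators on the fixed space $\Ran P_j(t_0)$, with a fixed domain. Let $\ell^{(j)}_1(t)\le\ell^{(j)}_2(t)\le\dots$ be its eigenvalues. They make up $\sigma_j$ for $A_t$.

By first order perturbation theory \cite[Chapter~II, \S\S5--6]{Ka}, each $\ell=\ell_l^{(j)}$ is Lipschitz in $t$. Wherever its derivative exists, it is the expectation of $\partial_t(Y_t^*D_tY_t)$ in some unit eigenfunction. Now
\[
\partial_t(Y_t^*D_tY_t)=Y_t^*\bigl(\dot D_t+[D_t,\dot Y_tY_t^*]\bigr)Y_t ,
\]
and the commutator has zero expectation in eigenfunctions of $D_t$. Therefore
\begin{equation}\label{HF}
\dot\ell=\langle e,Qe\rangle+O(\ell^{-\infty})
\end{equation}
for some unit $e\in\Ran P_j(t)$ with $D_te=\ell e$. The remainder is uniform in $t$. Also, $\ell_l^{(j)}(t)\to\infty$ uniformly on $\mathcal T_0$ as $l\to\infty$, since these functions are continuous and increase with $l$.

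\emph{Step 2: the two series move at different speeds.} Put $G_t:=\langle D_t\rangle^{r/s}$, in the notation of (F2). By \eqref{sep}, the operator
\[
P_j(t)\bigl(Q-(a+\delta)G_t\bigr)P_j(t)+(\Id-P_j(t))G_t(\Id-P_j(t))
\]
has positive definite principal symbol of order $r$. G\aa rding's inequality gives, uniformly in $t$,
\[
\langle e,Qe\rangle-(a+\delta)\langle\ell\rangle^{r/s}\ge c\|e\|^2_{H^{r/2}}-C\|e\|^2_{H^{(r-1)/2}} .
\]
The right-hand side is positive for large $\ell$, because $\|e\|_{H^\rho}$ is comparable to $\langle\ell\rangle^{\rho/s}$. In the same way, $\langle e,Qe\rangle\le(a-\delta)\langle\ell\rangle^{r/s}$ for the mode $i$. Define
\[
\phi(\ell):=\int_0^\ell\langle x\rangle^{-r/s}\,dx,\qquad
f_{kl}(t):=\phi\bigl(\ell_l^{(j)}(t)\bigr)-\phi\bigl(\ell_k^{(i)}(t)\bigr).
\]
By \eqref{HF} there is a $k_0$ such that $\dot f_{kl}\ge\delta$ almost everywhere on $\mathcal T_0$ whenever $k,l\ge k_0$.

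\emph{Step 3: covering the resonant parameters.} For $k,l\ge k_0$, the set
\[
E^N_{kl}:=\{t\in\mathcal T_0:\ |f_{kl}(t)|\le(k+l)^{-N}\}
\]
has diameter at most $2\delta^{-1}(k+l)^{-N}$. Suppose that \eqref{res} holds at $t$ for our pair of modes. The derivative $\phi'$ is polynomially bounded, and by Weyl's law the indices of $\ell_n$ and $\ell_n'$ are $O(\ell_n^{d/s})$. So, for every $N$, the point $t$ belongs to infinitely many of the sets $E^N_{kl}$ with $k,l\ge k_0$.

Given $\eta>0$, choose $N>2/\eta$. Then $\sum_{k,l}(\operatorname{diam}E_{kl}^N)^\eta<\infty$. The set of such $t$ therefore has zero $\eta$-dimensional Hausdorff measure.
\end{proof}

\subsection{Generic differential operators}

The idea behind Theorem~\ref{thm5} is as follows. Two nearby operators can be joined by a path along which the $k$-th eigenvalue stays simple. If the $k$-th eigenfunction never mixed the modes, it would belong to the same mode at both ends. This cannot be so for all large $k$, because the proportion of eigenfunctions belonging to a given mode changes with the operator.

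Since $\mathcal S$ is second countable, it suffices to work near a given point of $\mathcal D$. After adding a constant, we may work in an open set $\mathcal U\subset\mathcal D$ of invertible operators. The inverse $A^{-1}$ is norm continuous on $\mathcal U$, so each positive eigenvalue $\lambda_k(A)$ is continuous. Let $\mathcal U_k\subset\mathcal U$ be the open set on which $\lambda_k$ is simple.

A fixed quantization gives self-adjoint operators $T_A\in\Psi^0$ with principal symbol $P^{(1)}$, depending on $A$ continuously in operator norm. Define a continuous function on $\mathcal U_k$ by
\[
\tau_k(A):=\langle u_k,T_Au_k\rangle ,
\]
where $u_k$ is a unit eigenfunction for $\lambda_k(A)$. Also put
\[
b_j(A):=\operatorname{vol}\{(x,\xi):h^{(j)}(x,\xi)<1\}\quad(j>0),\qquad
\varrho(A):=\frac{b_1(A)}{\sum_{j>0}b_j(A)}\in(0,1).
\]
By (F3), the multiplicity of $\lambda_K$ is $o(K)$, and
\begin{equation}\label{average}
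\frac1K\sum_{k=1}^K\langle u_k,T_Au_k\rangle=\varrho(A)+o(1)\qquad(K\to\infty).
\end{equation}
For fixed $A$, this is uniform over all choices of orthonormal eigenfunctions $u_1,\dots,u_K$ for $\lambda_1,\dots,\lambda_K$.

We realise $M$ as a real-analytic submanifold of a Euclidean space \cite{Wh}, and use the induced density to identify half-densities with functions. Operators with analytic coefficients are dense in $\mathcal S$. To see this, write an operator in terms of the tangential projections of the coordinate vector fields, approximate its coefficients by polynomials, and symmetrise. In the next two lemmas $\mathcal O\subset\mathcal U$ is any nonempty convex open set, and $\mathcal B$ is the set of operators in $\mathcal O$ with analytic coefficients.

\begin{lemma}\label{ratio}
The continuous function $\varrho$ is not constant on $\mathcal B$.
\end{lemma}

\begin{proof}
Take $A\in\mathcal B$ and a nonzero real analytic vector field $X$. Let $Q$ be the $s$-th power of the symmetric part of $-iX$, acting on each component. Its principal symbol is $qI$, where $q=(X\cdot\xi)^s$ is not identically zero. For small $t$ we have $A+tQ\in\mathcal B$ and, by homogeneity,
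\[
b_j(A+tQ)=\int_{S^*M}(h^{(j)}+tq)^{-d/s}\,d\omega
\]
with a fixed smooth positive measure $\omega$.

If $\varrho$ were constant, we would have $(1-\varrho)b_1=\varrho\sum_{j\ge2}b_j$ for all small $t$. Put $\kappa:=\min h^{(2)}/h^{(1)}>1$. Comparing the coefficients of $t^{2n}$ gives
\begin{align*}
(1-\varrho)\int q^{2n}(h^{(1)})^{-\frac ds-2n}d\omega
&=\varrho\sum_{j\ge2}\int q^{2n}(h^{(j)})^{-\frac ds-2n}d\omega\\
&\le m\,\kappa^{-2n}\int q^{2n}(h^{(1)})^{-\frac ds-2n}d\omega .
\end{align*}
This is false for large $n$.
\end{proof}

\begin{lemma}\label{connected}
For every $k$, the set $\mathcal B\cap\mathcal U_k$ is path-connected and dense in $\mathcal B$.
\end{lemma}

\begin{proof}
Call $(A,u,w)$ a \emph{degenerate triple} if $u$ and $w$ are orthonormal eigenfunctions of $A$ with eigenvalue $\lambda_k(A)$. For a Hermitian matrix-function $V$ on $M$, put
\[
\Phi_{u,w}(V):=\bigl(\langle u,Vu\rangle-\langle w,Vw\rangle,\ \langle u,Vw\rangle\bigr)\in\mathbb R\times\mathbb C .
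\]

We claim that, for a degenerate triple with $A\in\mathcal B$, the map $\Phi_{u,w}$ has real rank at least two on analytic $V$. If not, the compressions of all such $V$ to the span of $u$ and $w$ are combinations of the identity and one fixed Hermitian matrix. They then have a common orthonormal eigenbasis $u',w'$. So $\langle u',Vw'\rangle=0$ for every analytic Hermitian $V$ and, by complex linearity, for every analytic $V$. The eigenfunctions $u'$ and $w'$ are analytic, by elliptic regularity \cite{MN}. Taking $V=u'(w')^*$ gives $\int_M|u'|^2|w'|^2=0$. This is impossible for nonzero analytic functions on a connected manifold, and the claim is proved.

Let $\gamma\subset\mathcal B$ be a compact line segment, possibly a single point. By elliptic estimates, the degenerate triples with $A\in\gamma$ form a compact subset of $\gamma\times L^2\times L^2$. Having rank at least two is an open condition. Hence there is a finite-dimensional space $\mathcal V$ of analytic Hermitian matrix-functions on which $\Phi_{u,w}$ has rank at least two for all these triples. Let $\mathcal Y$ be the finite-dimensional affine space spanned by $\gamma+\mathcal V$. By compactness again, the same rank condition holds for all degenerate triples with $A$ in some convex open neighbourhood $\Omega\subset\mathcal Y\cap\mathcal B$ of $\gamma$ in $\mathcal Y$.

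For $p\ge2$, let $Z_p\subset\Omega$ be the set where $\lambda_k$ has multiplicity exactly $p$, and fix $A_*\in Z_p$. For $A$ near $A_*$, the $p$ eigenvalues close to $\lambda_k(A_*)$ have a total eigenspace with a smoothly varying orthonormal basis $w_1,\dots,w_p$. Put $H_{ab}(A):=\langle w_a,Aw_b\rangle$. The matrix $H(A_*)$ is scalar, so the derivative of $H_{ab}$ at $A_*$ in the direction $V\in\mathcal V$ is $\langle w_a,Vw_b\rangle$.

On $Z_p$ near $A_*$ the matrix $H$ is scalar, so the three real functions
\[
H_{11}-H_{22},\qquad\operatorname{Re}H_{12},\qquad\operatorname{Im}H_{12}
\]
vanish there. Two of them have independent differentials at $A_*$. Consequently $Z:=\bigcup_pZ_p=\Omega\setminus\mathcal U_k$ is covered by countably many submanifolds of codimension two.

In particular, $\Omega\setminus Z$ is dense in $\Omega$. Given two points of $\Omega\setminus Z$, the lines joining either of them to a point of $Z$ fill a set of measure zero. The two points can therefore be joined in $\Omega\setminus Z$ by two segments meeting at a third point. As $\gamma$ was arbitrary, both assertions follow.
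\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm5}]
(a) For $n>2^{2d}$, let $\mathcal F_n$ be the set of $A\in\mathcal U$ such that
\[
\dist\bigl(\tau_k(A),\{0,1\}\bigr)\le k^{-1/(2d)}\qquad\text{for all }k\ge n\text{ with }A\in\mathcal U_k .
\]
This set is closed in $\mathcal U$.

Suppose that $\Pi\in\Psi^0$ has principal symbol $P^{(1)}$ and commutes with $A$. If $\lambda_k$ is simple, then $\Pi u_k=c_ku_k$ for some $c_k\in\mathbb C$. Both $\Pi^2-\Pi$ and $\Pi-T_A$ belong to $\Psi^{-1}$. By (F2) and (F3),
\[
c_k^2-c_k=O(k^{-1/d}),\qquad\tau_k(A)-c_k=O(k^{-1/d}).
\]
So $A$ belongs to some $\mathcal F_n$. It remains to show that $\mathcal F_n$ has empty interior.

Suppose that $\mathcal F_n$ contains a convex open set $\mathcal O\ne\emptyset$. Since $n^{-1/(2d)}<\frac12$, Lemma~\ref{connected} shows that for each $k\ge n$ there is a single $e_k\in\{0,1\}$ with
\[
|\tau_k-e_k|\le k^{-1/(2d)}\qquad\text{throughout }\mathcal B\cap\mathcal U_k .
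\]
Fix $A\in\mathcal B$ and $K\ge n$. By Lemma~\ref{connected}, $A$ is a limit of operators in $\mathcal B\cap\mathcal U_1\cap\dots\cap\mathcal U_K$. Their first $K$ normalised eigenfunctions are bounded in $H^s$. Along a subsequence these converge in $L^2$ to orthonormal eigenfunctions $u_1,\dots,u_K$ of $A$, which satisfy
\[
|\langle u_k,T_Au_k\rangle-e_k|\le k^{-1/(2d)}\qquad(n\le k\le K).
\]
Formula \eqref{average} now gives
\[
\varrho(A)=\lim_{K\to\infty}\frac1K\sum_{k=n}^Ke_k .
\]
The right-hand side does not depend on $A\in\mathcal B$. This contradicts Lemma~\ref{ratio}.

(b) Let $\mathcal G_n\subset\mathcal U$ be the open set of $A$ such that $A\in\mathcal U_k$ and $|\tau_k(A)-\frac12|<1/n$ for some $k\ge n$. Since $T_A-P_1$ is compact, every operator in $\bigcap_n\mathcal G_n$ has the required property. We show that $\mathcal G_n$ meets every nonempty convex open $\mathcal O\subset\mathcal U$.

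Apply Theorem~\ref{thm4} with $Q=A-\frac12(\tr A)I$, where $\tr$ is the matrix trace; see \eqref{traceless}. It shows that non-resonant operators are dense in $\mathcal B$. By Lemma~\ref{ratio}, there are two of them, $A_0$ and $A_1$, with $\varrho(A_0)\ne\varrho(A_1)$.

Let $p\in\{0,1\}$. By \eqref{polar} and the connectedness of the unit sphere of an eigenspace, there are $e_k^p\in\{0,1\}$ such that
\[
\langle u,T_{A_p}u\rangle=e_k^p+o(1)\qquad(k\to\infty),
\]
uniformly over unit eigenfunctions $u$ for $\lambda_k(A_p)$. By \eqref{average}, the sequence $e_k^p$ has mean $\varrho(A_p)$. Hence $e_k^0\ne e_k^1$ for infinitely many $k$.

Fix such a $k\ge n$, large enough for the errors $o(1)$ to be below $\frac14$. Operators in $\mathcal B\cap\mathcal U_k$ close enough to $A_p$ satisfy $|\tau_k-e_k^p|<\frac12$, because their $k$-th eigenfunction is close to the eigenspace of $\lambda_k(A_p)$. By Lemma~\ref{connected} and the intermediate value theorem, $\tau_k=\frac12$ at some point of $\mathcal B\cap\mathcal U_k$.
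\end{proof}

\section{An example: the operator of linear elasticity}\label{sec-lame}

Equip $M$ with a Riemannian metric. On complex $1$-forms, the Lam\'e operator is
\[
L=c_1(\mathrm d^*\mathrm d-2\operatorname{Ric})+c_2\,\mathrm d\mathrm d^*,\qquad0<c_1<c_2 .
\]
Here $c_1=\mu$ and $c_2=\lambda+2\mu$ in terms of the Lam\'e parameters. The transverse mode $h^{(1)}=c_1|\xi|^2$ has multiplicity $d-1$, and the longitudinal mode $h^{(2)}=c_2|\xi|^2$ is simple. In general the Ricci term prevents $L$ from preserving the Hodge decomposition.

On an oriented surface, $T^*M\otimes\mathbb C$ has zero first Chern class and is therefore trivial. The eigenvectors $i{*}\xi/|\xi|$ and $i\xi/|\xi|$ are global. So in this case $L$ belongs to the setting of \cite{C}.

\begin{theorem}
\begin{enumerate}[(a)]
\item For any $d$, any metric and any $c_1$, the operator $L$ is decouplable for all $c_2>c_1$ outside a set of Hausdorff dimension zero.
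\item Let $M$ be an oriented surface, and let $\tilde L=a_1\oplus a_2$ be obtained from $L$ as in \eqref{almost}, with trivial line bundles $F_j$. If all eigenvalues are numbered from the bottom of the spectrum, then
\[
\lambda_k=\zeta_{k+\chi(M)}+O(k^{-\infty}).
\]
If $\chi(M)\ne0$, no choice of $B$ is unitary. If $M$ is a torus, with any metric, and $c_2$ is as in (a), then a unitary pseudodifferential operator transforms $L$ exactly into a direct sum of two scalar operators.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), take $t=c_2$ and $Q=\mathrm d\mathrm d^*$ in Theorem~\ref{thm4}. Then $S_1=\{0\}$ and $S_2=\{1/c_2\}$, so the family is transversal.

For (b), let $\Delta$ be the nonnegative Laplacian on functions. The frame described above is the principal symbol of
\[
(f_1,f_2)\longmapsto *\mathrm d(\Id+\Delta)^{-1/2}f_1+\mathrm d(\Id+\Delta)^{-1/2}f_2 .
\]
By Hodge theory, the kernel of this map consists of pairs of constants, and its cokernel is the space of harmonic $1$-forms. Its index is therefore $\chi(M)$. Now apply Proposition~\ref{gauge} and Theorems~\ref{thm2} and~\ref{thm3}.
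\end{proof}

The unit sphere $\mathbb S^2$ provides a check. There one may take $a_1=c_1(\Delta-2)$ and $a_2=c_2\Delta-2c_1$. The spectrum of $L$ is the union of their spectra, with the two eigenvalues of the constant functions removed, in agreement with $\chi(\mathbb S^2)=2$.

On the flat torus $\mathbb R^2/2\pi\mathbb Z^2$ with $c_2=4c_1$, the operator $L$ is decoupled by the Hodge decomposition, but it is resonant. By Theorem~\ref{thm1}(b), a smoothing perturbation can destroy this decoupling.

\appendix
\section{Some auxiliary results}\label{app}

We use the following standard facts; see \cite{Se,Sh}. Here $A$ and $\tilde A$ are any operators satisfying our standing assumptions, with orthonormal eigenbases $u_k$, $\tilde u_l$ and eigenvalues $\mu_k$, $\tilde\mu_l$. We put $\langle x\rangle:=(x^2+e^{-x^2})^{1/2}$. This choice makes $\langle A\rangle$ classical for every order $s$.

\begin{enumerate}[(F1)]
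\item If $T\in\Psi^0$ is self-adjoint and $f$ is holomorphic near its spectrum, then $f(T)\in\Psi^0$, with principal symbol $f(T_\prin)$.
\item We have $\theta(A)\in\Psi^0$, and $\langle A\rangle^{\rho/s}\in\Psi^\rho$ has principal symbol $|A_\prin|^{\rho/s}$. The norm $\|\langle A\rangle^{\rho/s}u\|$ is equivalent to $\|u\|_{H^\rho}$.
\item (Weyl's law.) For $T\in\Psi^0$, as $\lambda\to+\infty$,
\[
\sum_{0<\mu_k\le\lambda}\langle u_k,Tu_k\rangle=\frac{\lambda^{d/s}}{(2\pi)^d}\sum_{j>0}\int_{h^{(j)}<1}\tr(T_\prin P^{(j)})\,dx\,d\xi+o(\lambda^{d/s}).
\]
This follows from the first pole of $\operatorname{Tr}(T\theta(A)\langle A\rangle^{-z})$ and Ikehara's theorem, applied first to $T\ge0$.
\item By (F2) and (F3), a bounded operator $R$ is smoothing if and only if
\[
\langle u_k,R\tilde u_l\rangle=O\bigl((1+|\mu_k|+|\tilde\mu_l|)^{-\infty}\bigr).
\]
A smoothing operator has norm $O(\lambda^{-\infty})$ on the closed span of the $u_k$ with $|\mu_k|\ge\lambda$. A bounded self-adjoint $R$ with $\|Ru_k\|=O(|\mu_k|^{-\infty})$ is smoothing.
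\end{enumerate}
The operators $f(T)$ and $\langle A\rangle^{\rho/s}$ depend smoothly on parameters when $T$ and $A$ do.

\begin{proof}[Proof of Theorem~\ref{known}]
The existence argument is Taylor's iteration \cite{Ta}, combined with the Riesz projection device recorded in \cite[Section~2]{CV1}.

(a) Let $T_0\in\Psi^0$ be self-adjoint with principal symbol $\sum_jjP^{(j)}$. Its essential spectrum is $J$. Divide $\mathbb R$ into intervals, each containing one point of $J$, whose endpoints lie outside the spectrum. By (F1), the corresponding spectral projections $E_j$ belong to $\Psi^0$ and have principal symbols $P^{(j)}$.

Suppose that $A'$ is self-adjoint with principal symbol $A_\prin$, and that $\sum_{i\ne j}E_iA'E_j$ belongs to $\Psi^{s-n}$, with leading symbol $o$. This holds for $A'=A$ and $n=1$. Choose a skew-adjoint $X_n\in\Psi^{-n}$ with principal symbol
\[
\sum_{i\ne j}\frac{P^{(i)}\,o\,P^{(j)}}{h^{(j)}-h^{(i)}} .
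\]
Then $[A',X_n]$ has leading symbol $-o$. So the off-diagonal part of $e^{-X_n}A'e^{X_n}$ belongs to $\Psi^{s-n-1}$, and we can iterate.

Asymptotic summation gives $W\in\Psi^0$ with $W-e^{X_1}\cdots e^{X_n}\in\Psi^{-n-1}$ for all $n$. The operator $T:=W(\sum_jjE_j)W^*$ is self-adjoint, has the same principal symbol as $T_0$, and satisfies $[A,T]\equiv0$. Define the $P_j$ as spectral projections of $T$, in the same way as the $E_j$. Their representation as contour integrals of the resolvent gives $[A,P_j]\equiv0$.

If $A$ depends smoothly on $t$, with constant multiplicities, then every step can be made smooth in $t$. The intervals can be kept fixed for $t$ near a given $t_0$. Thus $P_j(t)$ is smooth near $t_0$, and $D_t-A_t=-\sum_{i\ne j}P_i(t)[A_t,P_j(t)]$ is a smooth family in $\Psi^{-\infty}$.

For uniqueness, put $Y:=P_iP_j'$ with $i\ne j$. Suppose that $Y\in\Psi^{-n}$, with leading symbol $y$. From $Y\equiv P_iYP_j'$ we get $y=P^{(i)}yP^{(j)}$. From $[A,Y]\equiv0$ we then get $(h^{(i)}-h^{(j)})y=0$. By induction $Y\equiv0$, and therefore $P_j'\equiv P_jP_j'\equiv P_j$.

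(b) Choose $C_j\in\Psi^0$ with $C_j=P_jC_j$ and principal symbol $v^{(j)}$. Put $B_j:=C_j\varphi(C_j^*C_j)$, with $\varphi$ as in Section~\ref{sec-diag}. By (F1), $B_j\in\Psi^0$. It is a partial isometry with range in $\Ran P_j$. The operators $\Id-B_j^*B_j$ and $P_j-B_jB_j^*$ are projections of order $-1$, hence smoothing. Together with \eqref{proj}, this gives \eqref{almost} with $a_j:=B_j^*AB_j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} V.~I.~Arnold, Modes and quasimodes, \emph{Funct. Anal. Appl.} {\bf 6} (1972), 94--101.

\bibitem{BG} J.~Bolte and R.~Glaser, Semiclassical Egorov theorem and quantum ergodicity for matrix valued operators, \emph{Comm. Math. Phys.} {\bf 247} (2004), 391--419.

\bibitem{C} M.~Capoferri, Diagonalization of elliptic systems via pseudodifferential projections, \emph{J. Differential Equations} {\bf 313} (2022), 157--187; arXiv:2106.07948.

\bibitem{CRSV} M.~Capoferri, G.~Rozenblum, N.~Saveliev and D.~Vassiliev, Topological obstructions to the diagonalisation of pseudodifferential systems, \emph{Proc. Amer. Math. Soc. Ser. B} {\bf 9} (2022); arXiv:2203.16957.

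\bibitem{CV1} M.~Capoferri and D.~Vassiliev, Invariant subspaces of elliptic systems I: pseudodifferential projections, \emph{J. Funct. Anal.} {\bf 282} (2022), 109402; arXiv:2103.14325.

\bibitem{CV2} M.~Capoferri and D.~Vassiliev, Invariant subspaces of elliptic systems II: spectral theory, \emph{J. Spectr. Theory} {\bf 12} (2022), 301--338; arXiv:2103.14334.

\bibitem{CdV} Y.~Colin de Verdi\`ere, Modes and quasi-modes on surfaces: variation on an idea of Andrew Hassell, arXiv:0902.2095.

\bibitem{Co} H.~O.~Cordes, A precise pseudodifferential Foldy--Wouthuysen transform for the Dirac equation, \emph{J. Evol. Equ.} {\bf 4} (2004), 125--138.

\bibitem{GH} S.~Gomes and A.~Hassell, Semiclassical scarring on tori in KAM Hamiltonian systems, \emph{J. Eur. Math. Soc.} {\bf 24} (2022), 1769--1790.

\bibitem{Ha} A.~Hassell, Ergodic billiards that are not quantum unique ergodic, \emph{Ann. of Math.} {\bf 171} (2010), 605--618.

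\bibitem{Ka} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{MN} C.~B.~Morrey and L.~Nirenberg, On the analyticity of the solutions of linear elliptic systems of partial differential equations, \emph{Comm. Pure Appl. Math.} {\bf 10} (1957), 271--290.

\bibitem{NS} G.~Nenciu and V.~Sordoni, Semiclassical limit for multistate Klein--Gordon systems: almost invariant subspaces, and scattering theory, \emph{J. Math. Phys.} {\bf 45} (2004), 3676--3696.

\bibitem{PST} G.~Panati, H.~Spohn and S.~Teufel, Space-adiabatic perturbation theory, \emph{Adv. Theor. Math. Phys.} {\bf 7} (2003), 145--204.

\bibitem{Ro} G.~V.~Rozenblum, Near-similarity of operators and the spectral asymptotic behavior of pseudodifferential operators on the circle, \emph{Tr. Mosk. Mat. Obs.} {\bf 36} (1978), 59--84.

\bibitem{Se} R.~T.~Seeley, Complex powers of an elliptic operator, \emph{Proc. Sympos. Pure Math.} {\bf 10} (1967), 288--307.

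\bibitem{Sh} M.~A.~Shubin, \emph{Pseudodifferential Operators and Spectral Theory}, 2nd ed., Springer, 2001.

\bibitem{Ta} M.~E.~Taylor, Reflection of singularities of solutions to systems of differential equations, \emph{Comm. Pure Appl. Math.} {\bf 28} (1975), 457--478.

\bibitem{Te} M.~Teytel, How rare are multiple eigenvalues?, \emph{Comm. Pure Appl. Math.} {\bf 52} (1999), 917--934.

\bibitem{Wh} H.~Whitney, Differentiable manifolds, \emph{Ann. of Math.} {\bf 37} (1936), 645--680.

\bibitem{Yi} Y.~Yi, Leakage detection, collision relation, and self-adjoint cancellation in multi-velocity systems, arXiv:2606.25218.

\end{thebibliography}

\end{document}
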